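\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bfu}{{\mathbf u}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfy}{{\mathbf y}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Multiderivations of Coxeter arrangements\\ and Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be the arrangement of a finite irreducible real reflection group
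with exponents $m_1,\dots,m_\ell$ and Coxeter number $h$, and let $D$ be its
primitive derivation. H.~Terao proved that the module $\sD^{(m)}(\A)$ of
derivations of contact order $m$ along $\A$ is free for every $m\ge0$, and he
obtained a basis by inverting the Jacobian matrix of
$D^kx_1,\dots,D^kx_\ell$, where $k=\lfloor m/2\rfloor$. We give a short proof
of his theorem, including the basis and its degrees. The main point is that
$D$ is proportional to the Euler derivation at a regular eigenvector of a
Coxeter element. Euler's formula then diagonalizes the Jacobian matrix at that
point, and its eigenvalues are the numbers $m_i(m_i+h)\cdots(m_i+(k-1)h)$ up
to a common nonzero factor. The rest is a count of poles. The proof treats
each $m$ directly, and it uses only textbook facts about reflection groups.
\end{abstract}

\section{Introduction}

Let $G$ be a finite irreducible group generated by orthogonal reflections of a
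Euclidean space $V$ of dimension $\ell$. Its reflecting hyperplanes form the
{\bf Coxeter arrangement} $\A$. Write $S$ for the graded ring of polynomial
functions on $V$ and $K$ for its field of fractions. Their modules of
$\bbR$-derivations are denoted by $\Der_S\subset\Der_K$. A derivation has
{\bf degree} $q$ if it sends linear forms to homogeneous functions of degree
$q$. Fix an equation $\alpha_H\in V^*$ for every $H\in\A$, and put
$Q=\prod_{H\in\A}\alpha_H$. Following G.~Ziegler \cite{zie}, we consider for
$m\ge0$ the $S$-module
\[
\sD^{(m)}(\A)=\{\theta\in\Der_S \mid
\theta(\alpha_H)\in\alpha_H^mS \text{ for all } H\in\A\}.
\]

By Chevalley's theorem, $S^G=\bbR[f_1,\dots,f_\ell]$ with $f_1,\dots,f_\ell$
homogeneous and algebraically independent. We have $\deg f_i=m_i+1$, where
$m_1\le\dots\le m_\ell$ are the exponents of $G$. Let $h$ be the Coxeter
number. The {\bf primitive derivation} is
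$D=\partial/\partial f_\ell\in\Der_K$, and $D^k$ is its $k$-th iterate.
Take any basis $\bfx=(x_1,\dots,x_\ell)$ of $V^*$. Let
$\partial_i=\partial/\partial x_i$, and let $\Gamma=[(x_i,x_j)]$ be the Gram
matrix of $\bfx$ for the inner product induced on $V^*$. A row
$\bfu=(u_1,\dots,u_\ell)\in K^\ell$ has Jacobian matrix
$J(\bfu)=[\partial_iu_j]$. Operators act on rows entry by entry, and
$\bff=(f_1,\dots,f_\ell)$. Our aim is a simple proof of the following results
of H.~Terao \cite{ter}.

\begin{theorem}\label{main}
Let $m\ge0$ and $k=\lfloor m/2\rfloor$. Then $J(D^k\bfx)$ is invertible over
$K$. Put
\[
P_m=\begin{cases}
\Gamma J(D^k\bfx)^{-1} & (m=2k),\\
\Gamma J(D^k\bfx)^{-1}J(\bff) & (m=2k+1),
\end{cases}
\qquad
\xi_j=\sum_{i=1}^{\ell}(P_m)_{ij}\,\partial_i .
\]
The derivations $\xi_1,\dots,\xi_\ell$ lie in $\sD^{(m)}(\A)$ and form an
$S$-basis of it. The derivation $\xi_j$ has degree $kh$ if $m=2k$, and degree
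$kh+m_j$ if $m=2k+1$.
\end{theorem}

\begin{theorem}\label{det}
There is a nonzero constant $\kappa$ such that, for all $k\ge0$,
\[
\det J(D^k\bfx)=\kappa^k\,Q^{-2k}\prod_{i=1}^{\ell}\prod_{r=0}^{k-1}(m_i+rh).
\]
\end{theorem}

\begin{corollary}\label{indep}
For every $k\ge0$, there is no nontrivial polynomial relation among
$D^kx_1,\dots,D^kx_\ell$.
\end{corollary}

In \cite{ter}, Theorem~\ref{det} is stated up to an unspecified nonzero factor
for each $k$. Our argument gives the factor at no extra cost.

\begin{remark}
The case $m=1$ of Theorem~\ref{main} is due to K.~Saito, and the case $m=2$ to
L.~Solomon and Terao \cite{sot}. Terao's proof for general $m$ is an induction
that alternates between even and odd $m$. It passes through auxiliary matrices
$B^{(k)}$. Their invertibility comes from a recursion and from the description
of $B^{(1)}$ in \cite[Lemma 3.9]{sot}, in which type $\mathsf D_\ell$ with
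$\ell$ even is a separate case.

M.~Yoshinaga \cite{yos} gave a shorter route to freeness, with a basis built
from $\nabla_D^{-k}E$, where $E$ is the Euler derivation. The existence of
$\nabla_D^{-1}$ is taken there from Saito's Hodge decomposition \cite{sai93}.
This approach was extended to well-generated complex reflection groups, by
means of flat structures, in \cite{hmrs}. Another approach, through freeness
theorems for quasi-invariants, is developed in \cite{aefy}. The proof below
needs none of these results. It has no induction on $m$, does not invert
$\nabla_D$, and does not distinguish between types. The cases $m=1,2$ are
proved along with the others.
\end{remark}

\begin{remark}
The proof rests on two lemmas. Lemma~\ref{value} computes $J(D^k\bfx)$ at a
regular eigenvector of a Coxeter element. To our knowledge this computation is
new, and it is the source of the simplification. The eigenvector itself is
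classical, and its relevance to $D$ is well known. It plays a central part in
\cite{sai93}, and \cite[Lemma 4]{yos} uses it to show that $\nabla_D$ lowers
contact orders by exactly two. I.~Satake \cite{sat} studies basic invariants
through their Taylor expansions at the same point.

The other ingredients are adapted from earlier work. The pole estimates of
Lemma~\ref{poles} occur, as a consequence of the induction hypothesis, in the
proof of \cite[Lemma 3.3]{ter}. Direct parity arguments like ours are found in
\cite[\S4]{yos} and \cite[\S2]{at}. The rows of the matrix $N$ in
Section~\ref{proofs} correspond to the differential forms with which T.~Abe and
Yoshinaga \cite[\S2]{ay} restate Terao's theorem. The last step of the proof is
an instance of the criterion of Saito and Ziegler \cite{sai80,zie}, and we
verify it directly.
\end{remark}

\section{Notation and preliminaries}

The symbol $\doteq$ means equality up to a nonzero constant factor. Besides
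Chevalley's theorem, we quote three standard facts. They are in
\cite[V.5.5 and V.6.2]{bou}; see also \cite[Chapter 3]{hum}.

\begin{itemize}
\item[(A)] $\det J(\bff)\doteq Q$.
\item[(B)] $1\le m_i<m_\ell$ for $i<\ell$, $\ m_\ell=h-1$, and
$m_1+\dots+m_\ell=|\A|=\ell h/2$.
\item[(C)] A Coxeter element $c\in G$ has an eigenvector $v\in V\otimes\bbC$
with eigenvalue $\zeta=\exp(2\pi\sqrt{-1}/h)$ and with $Q(v)\neq0$.
\end{itemize}

Fact (C) is part of the usual proof of (B). For $\ell\ge2$, the element $c$
rotates through $2\pi/h$ a plane that meets an open chamber, and $v$ is an
eigenvector in the complexification of this plane. A real linear form that
vanishes at $v$ also vanishes at $\bar v$, hence on the whole plane, so it is
not one of the $\alpha_H$. For $\ell=1$ any $v\ne0$ will do.

Fix $v$ as in (C). We have $f_i(v)=f_i(cv)=\zeta^{m_i+1}f_i(v)$, and
$0<m_i+1<h$ for $i<\ell$. Therefore
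\begin{equation}\label{vanish}
f_1(v)=\dots=f_{\ell-1}(v)=0 .
\end{equation}

Let $R=S[Q^{-1}]$. Elements of $R$ can be evaluated at $v$. For $H\in\A$, let
$S_H\subset K$ be the localization of $S$ at the prime ideal $(\alpha_H)$. It
consists of the rational functions with no pole along $H$. Unique
factorization gives
\begin{equation}\label{cap}
S=R\cap\bigcap_{H\in\A}S_H,
\qquad
\alpha_H^mS=S\cap\alpha_H^mS_H .
\end{equation}

Since $K$ is algebraic over $\bbR(f_1,\dots,f_\ell)$, an element of $\Der_K$ is
determined by its values on $f_1,\dots,f_\ell$, and these values are arbitrary.
Define $D_i\in\Der_K$ by $D_if_j=\delta_{ij}$, so that $D=D_\ell$. Comparing
values on the $f_j$, we see that the $D_i$ commute with one another and with
the action of $G$, and that
\begin{equation}\label{expand}
\theta=\sum_{i=1}^{\ell}\theta(f_i)\,D_i\qquad(\theta\in\Der_K).
\end{equation}
For $\theta=\partial_1,\dots,\partial_\ell$ this is the chain rule
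\begin{equation}\label{chain}
J(\bfu)=J(\bff)\,[D_iu_j]\qquad(\bfu\in K^\ell).
\end{equation}
In particular $[D_ix_j]=J(\bff)^{-1}$. By (A) and Cramer's rule, $D_ix_j$ lies
in $Q^{-1}S$ and is homogeneous of degree $-m_i$. (Zero counts as homogeneous
of every degree.) Hence $D_i=\sum_j(D_ix_j)\partial_j$ preserves $R$ and lowers
degrees by $m_i+1$. In particular, $D$ lowers degrees by $h$.

\section{Proof of Theorems}\label{proofs}

Fix $m\ge0$ and put $k=\lfloor m/2\rfloor$.

\begin{lemma}\label{value}
The number $\gamma=hf_\ell(v)$ is nonzero, and the complex matrix
$J(D^k\bfx)(v)$ is similar to $\diag(\lambda_1,\dots,\lambda_\ell)$, where
\[
\lambda_i=(-\gamma)^{-k}\prod_{r=0}^{k-1}(m_i+rh)\neq0 .
\]
\end{lemma}

\begin{proof}
Let $u\in R$ be homogeneous of degree $d$. Euler's formula, together with
(\ref{expand}) for $\theta=\sum_j x_j\partial_j$, gives
\[
d\cdot u=\sum_{i=1}^{\ell}(m_i+1)f_i\,D_iu .
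\]
By (\ref{vanish}), only the last term survives at $v$:
\begin{equation}\label{euler}
d\cdot u(v)=\gamma\,(Du)(v).
\end{equation}
Taking for $u$ a linear form with $u(v)\ne0$ shows that $\gamma\neq0$. Now
apply (\ref{euler}) to $u,Du,\dots,D^{k-1}u$, whose degrees are
$d,d-h,\dots,d-(k-1)h$. We get
\[
(D^ku)(v)=\gamma^{-k}\,d(d-h)\cdots(d-(k-1)h)\,u(v).
\]
For $u=D_ix_j$ we have $d=-m_i$. Since $D_i$ commutes with $D$, it follows that
\[
(D_iD^kx_j)(v)=(D^kD_ix_j)(v)=\lambda_i\,(D_ix_j)(v).
\]
By (\ref{chain}) and $[D_ix_j]=J(\bff)^{-1}$, this says that
\[
J(D^k\bfx)(v)=J(\bff)(v)\,\diag(\lambda_1,\dots,\lambda_\ell)\,J(\bff)(v)^{-1}.
\qedhere
\]
\end{proof}

To treat both parities at once, put
\[
(\eta_i,\ e_i)=\begin{cases}
(\partial_i,\ kh) & (m=2k),\\
(D_i,\ kh+m_i) & (m=2k+1),
\end{cases}
\qquad
N=[\eta_iD^kx_j].
\]
By (\ref{chain}), $N$ equals $J(D^k\bfx)$ for even $m$ and
$J(\bff)^{-1}J(D^k\bfx)$ for odd $m$. By Lemma~\ref{value}, both $J(D^k\bfx)$
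and $N$ are invertible over $K$, and in either case
\begin{equation}\label{PN}
P_m=\Gamma N^{-1}.
\end{equation}
The entries in row $i$ of $N$ lie in $R$ and are homogeneous of degree $-e_i$.
By (B),
\begin{equation}\label{sum}
e_1+\dots+e_\ell=m|\A|=\deg Q^m .
\end{equation}

\begin{lemma}\label{poles}
Let $H\in\A$, and let $y_1,\dots,y_\ell$ be an orthonormal basis of $V^*$ with
$y_1\doteq\alpha_H$. Then, for all $i$,
\[
\eta_iD^ky_1\in y_1^{-m}S_H,
\qquad
\eta_iD^ky_j\in S_H\quad(j\ge2).
\]
\end{lemma}

\begin{proof}
Each $\partial_i$ preserves $S_H$. Since $y_1$ divides $Q$ only once, each
$D_i$ maps $S_H$ into $y_1^{-1}S_H$. The Leibniz rule now gives
\[
\partial_i(y_1^rS_H)\subseteq y_1^{r-1}S_H,
\qquad
D_i(y_1^rS_H)\subseteq y_1^{r-2}S_H
\]
for every integer $r$. Thus $D^ky_1\in y_1^{1-2k}S_H$, and applying $\eta_i$
proves the first assertion.

Let $s\in G$ be the reflection in $H$, and let $u\in S_H$ be fixed by $s$. Then
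$D_iu$ is fixed by $s$ as well, so the element $y_1D_iu$ of $S_H$ changes sign
under $s$. It therefore vanishes on $H$, which means that $D_iu\in S_H$. Hence
every $D_i$ preserves the ring of $s$-invariant elements of $S_H$. This ring
contains $y_2,\dots,y_\ell$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{det}]
Given $H\in\A$, choose $\bfy=(y_1,\dots,y_\ell)$ as in Lemma~\ref{poles} and
write $\bfx=\bfy M$ with $M\in GL_\ell(\bbR)$. Then $\Gamma=M^\top M$ and
$NM^{-1}=[\eta_iD^ky_j]$. By that lemma, the matrix
\[
U_H=NM^{-1}\diag(y_1^m,1,\dots,1)
\]
has entries in $S_H$. Taking determinants, we find $Q^m\det N\in S_H$. This
holds for every $H$, so $Q^m\det N$ is a polynomial by (\ref{cap}). It has
degree zero by (\ref{sum}), and it is not zero. Thus $\det N\doteq Q^{-m}$, and
consequently
\begin{equation}\label{units}
N\in GL_\ell(R),\qquad U_H\in GL_\ell(S_H)\quad(H\in\A).
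\end{equation}
For $m=2k$ we have shown that $Q^{2k}\det J(D^k\bfx)$ is a constant.
Lemma~\ref{value} gives its value at $v$, and Theorem~\ref{det} follows with
$\kappa=Q(v)^2(-\gamma)^{-\ell}$.

By (\ref{PN}), the $\xi_j$ form a $K$-basis of $\Der_K$. Write an arbitrary
$\theta\in\Der_K$ as $\sum_ja_j\xi_j$, and let $\bfa\in K^\ell$ be the column
of the $a_j$. Then $\theta(\bfx)^\top=P_m\bfa$. Since
$\theta(\bfx)^\top=M^\top\theta(\bfy)^\top$, we obtain, for each $H$,
\[
\bfa=N\Gamma^{-1}\theta(\bfx)^\top
=NM^{-1}\theta(\bfy)^\top
=U_H\bigl(y_1^{-m}\theta(y_1),\,\theta(y_2),\dots,\theta(y_\ell)\bigr)^\top .
\]
In view of (\ref{units}), the first and last expressions show that
\begin{align*}
\bfa\in R^\ell&\iff\theta(V^*)\subseteq R,\\
\bfa\in S_H^\ell&\iff\theta(V^*)\subseteq S_H
\ \text{ and }\ \theta(\alpha_H)\in\alpha_H^mS_H .
\end{align*}
Combining these equivalences for all $H$ by means of (\ref{cap}), we conclude
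that $\bfa\in S^\ell$ if and only if $\theta\in\sD^{(m)}(\A)$. In other words,
\[
\sD^{(m)}(\A)=S\xi_1\oplus\dots\oplus S\xi_\ell .
\]
Finally, row $i$ of $N$ is homogeneous of degree $-e_i$, so by Cramer's rule
column $j$ of $N^{-1}$ is homogeneous of degree $e_j$. As $\Gamma$ is constant,
$\xi_j$ has degree $e_j$.
\end{proof}

Corollary~\ref{indep} follows from Theorem~\ref{det} by the Jacobian criterion.

\begin{example}[Type $\mathsf B_2$]
We compare Lemma~\ref{value} with a direct calculation. In orthonormal
coordinates take $f_1=(x_1^2+x_2^2)/2$, $f_2=(x_1^4+x_2^4)/4$ and
$Q=x_1x_2(x_2^2-x_1^2)$. Here $(m_1,m_2)=(1,3)$ and $h=4$. For
$v=(1,\sqrt{-1})$ we have $\gamma=2$ and $Q(v)^2=-4$, so $\kappa=-1$. From
$D\bfx=(-x_2/Q,\ x_1/Q)$ one finds
\[
J(D\bfx)=\frac1{Q^2}
\begin{pmatrix}
x_2^2(x_2^2-3x_1^2)&2x_1^3x_2\\
2x_1x_2^3&x_1^2(x_1^2-3x_2^2)
\end{pmatrix},
\]
and hence
\[
J(D\bfx)(v)=-\frac12
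\begin{pmatrix}
2&\sqrt{-1}\\
-\sqrt{-1}&2
\end{pmatrix}.
\]
The eigenvalues of the last matrix are $-1/2$ and $-3/2$, which are the numbers
$-m_i/\gamma$. Also $\det J(D\bfx)=-3Q^{-2}$. For general $k$,
Theorem~\ref{det} reads
\[
\det J(D^k\bfx)=(-1)^k\,1\cdot3\cdot5\cdots(4k-1)\;Q^{-2k}.
\]
\end{example}

\end{document}
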